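# Hadronic quenching at high transverse momentum from the space–time structure of Lund strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations that couple PYTHIA/Angantyr to a hadronic cascade suppress high-$p_\perp$ hadrons without a quark–gluon plasma, by an amount that depends strongly on where the hadrons are produced. We determine analytically how this suppression ends. For a Lund string with any number of gluons, we prove that production of a hadron of energy $E$ before a time $\epsilon E/\kappa$ is suppressed, away from the string ends, at least as $\epsilon^{2+2a}\ln(1/\epsilon)$. Here $a$ is the Lund parameter and $\kappa$ the string tension. An isolated gluon attains this power. With the default production vertex, hadronic quenching therefore vanishes at least as fast as $p_\perp^{-2-2a}\ln p_\perp$. This holds for every shower obeying two regularity conditions and every boost-invariant cascade that freezes out. The default vertex is also shown to be the earliest causal one of the standard family. Any earlier choice makes a finite fraction of hadrons rescatter at arbitrarily high momentum. For representative cross sections, rescattering cannot give the $R_{AA}$ plateau measured by ATLAS unless more than a quarter of the hadrons form before $p_\perp/2\kappa$. A lowest-order calculation for light mesons limits that fraction to 4%.

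---

The deficit of high-$p_\perp$ hadrons in nucleus–nucleus collisions is commonly attributed to parton energy loss in a quark–gluon plasma (QGP). Part of it may instead arise after hadronization. That part is measured by

$$
R_{\rm had}(p_\perp)=\frac{dN/dp_\perp\ \text{with hadronic rescattering}}{dN/dp_\perp\ \text{without it}} . \tag{1}
$$

A large hadronic contribution was proposed for RHIC in Refs. [1,2]. Da Silva *et al.* [3] coupled PYTHIA/Angantyr to UrQMD and found $R_{\rm had}\approx0.4$ near 5 GeV in central Pb–Pb collisions, with a recovery at higher momenta. They explained the recovery by the growth of the production distance with momentum. They also found that the ambiguity of the production vertex changes the modification by up to $\pm50\%$, and left its resolution open. Rescattering in nuclear collisions has since been simulated within PYTHIA itself [4].

Production times on a straight string are known analytically [5], while those on multigluon strings have been obtained numerically [6,7]. Recent quenching calculations estimate the reach of hadronic effects from a typical formation time [8]. A typical time is not sufficient, however. A steep spectrum favours hadrons that take most of a parton's energy, and these can be produced unusually early [5,9]. At high momentum one needs the early tail of the distribution, for the strings that a shower produces.

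In this paper we derive that tail. If $F$ is the fraction of high-$p_\perp$ hadrons that rescatter, we find for the default vertex

$$
1-R_{\rm had}\le F=O\!\left(p_\perp^{-n}\ln p_\perp\right),\qquad n=2+2a . \tag{2}
$$

The Monash value $a=0.68$ [10] gives $n=3.36$. For unshowered jets we obtain the leading term of $F$ exactly, which shows that the power cannot be improved. We also find that the vertex ambiguity changes this asymptotic behaviour, so it cannot be treated as an overall factor. No simulations are used.

## I. MODEL SETUP

### The string and its breaks

We use the directrix description of an open string stretched by massless partons from a common point [11]. The partons are laid out in colour order along a coordinate $s$, each occupying a length equal to its energy divided by $\kappa$. The assignment is continued by reflection at the two ends. With $\hat{\mathbf n}(s)$ the parton direction, define

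$$
[s,s']=\frac12\int_s^{s'}\big(1,\hat{\mathbf n}(\bar s)\big)\,d\bar s . \tag{3}
$$

A break occurs at a point $v=[s_1,s_2]$, with $s_1\le s_2$. The next break $v'=[s_1',s_2']$ has $s_1'\ge s_1$ and $s_2'\ge s_2$. The hadron between them has momentum

$$
p=\kappa\big([s_1,s_1']+[s_2,s_2']\big). \tag{4}
$$

Breaks are generated by the iterative Lund rule [7,12], starting from the turning point $v_0=p_q/\kappa$ of an end quark. Write $\Gamma=\kappa^2v^2$. Each step selects a transverse mass $m$, by any rule with $0<m_-\le m\le m_+$, and then a fraction $z$. In terms of $\zeta=(1-z)/z$ and $\beta=bm^2$, the Lund function and the recursion are

$$
f(\zeta)=\frac{\zeta^a e^{-\beta\zeta}}{Z\,(1+\zeta)^{1+a}},\qquad
\Gamma'=m^2\zeta+\frac{\zeta}{1+\zeta}\,\Gamma , \tag{5}
$$

where $Z$ normalizes $f$ and $a>0$. The next break is a point with these values of $\Gamma'$ and $p^2=m^2$. If there is none, the chain ends.

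Transverse kicks enter only through $m$. We omit junctions, closed loops, heavy quarks and the special last step used in generators.

We write $U\preceq V$ when $V-U$ is zero or future-directed and causal. For $0\preceq U\preceq V$ one has $U^2\le U\cdot V\le V^2$, and the mass of a sum of such vectors is at least the sum of their masses. For $U\succeq0$ and future timelike $V$, the rest frame of $V$ also shows that

$$
U\preceq\frac{2U\cdot V}{V^2}\,V,\qquad\text{and}\qquad U\preceq V\ \Rightarrow\ U\succeq\frac{U^2}{V^2}\,V . \tag{6}
$$

### Hadron production vertices

The definitions of Ref. [7] belong to the family

$$
x_\lambda=\frac{v+v'}{2}+\lambda\,\frac{p}{\kappa},\qquad -\tfrac12\le\lambda\le\tfrac12 . \tag{7}
$$

The early, default and late vertices have $\lambda=-\frac12$, $0$ and $\frac12$. We write the time of the default vertex as $\xi E/\kappa$, and denote by $\varphi(\epsilon)$ the fraction of the selected hadrons with $\xi\le\epsilon$.

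### Coupling to the cascade

A fast hadron at midrapidity is treated as a test particle on a light ray from the hard vertex. This is the usual eikonal approximation, which neglects offsets of order 1 fm. The hadron starts to interact at a distance

$$
L=\max(\xi+\lambda,0)\,p_\perp/\kappa . \tag{8}
$$

A resonance and its observed decay product count as one probe. Lower limits on $L$ remain valid for the product, since the parent has the larger momentum.

We make the following assumptions about the bulk:

- It is boost invariant and evolves causally from a region of transverse diameter $D$.
- It is independent of the probe's fragmentation and of its uniformly distributed azimuth.
- Its cross sections with the probe are bounded by some $\sigma_{\max}$.
- It moves freely after some proper time $\tau_f$, with $\langle m_\perp^{4a}\rangle$ finite.

Its flow and its own collisions are otherwise arbitrary.

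Let $h(L)$ be the mean probability to rescatter after starting at $L$, so that $F=\langle h(L)\rangle$. An unscattered hadron stays in its momentum bin, and all other contributions to the bin are non-negative. Hence $R_{\rm had}\ge1-F$.

Along a ray with direction $k=(1,\cos\phi,\sin\phi,0)$, the optical depth accumulated in a distance $dr$ is

$$
dr\sum_j\int \frac{d^3q}{q^0}\,f_j\,\sigma_j\,k\cdot q ,
$$

where $f_j$ is the phase-space density of bulk species $j$. Rotations and longitudinal boosts of the ray sweep out the light cone of the hard vertex, with surface element $k_\mu r^2\,dr\,d\phi\,d\eta$. For constant $\sigma$, the standard kinetic expression for a flux thus gives the mean optical depth

$$
\chi(L)=\frac{\sigma}{2\pi}\int_{r>L}\frac{dN_\times(r)}{r^2}. \tag{9}
$$

Here $dN_\times(r)$ counts the bulk hadrons per unit rapidity that the cone overtakes at transverse distance $r$. A related insensitivity of azimuthal averages to transverse flow was found for partons in Ref. [13]. It follows that $h\le\bar h\equiv\min(1,\chi)$, with $\chi$ evaluated for $\sigma_{\max}$.

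At $\tau_f$, a bulk hadron is within a transverse distance $\tau_f+D$ of the hard vertex. In the frame where $q_z=0$ one has $d\tau\ge dt$, so this distance subsequently grows by at most $q_\perp/m_\perp$ per unit $\tau$. The hadron is therefore overtaken at $r\le\tau_f+2Dm_\perp^2/m_j^2$, and

$$
\int_0^\infty L^{n-1}\,\bar h(L)\,dL\le\frac{\sigma_{\max}}{2\pi n}\int r^{2a}\,dN_\times<\infty . \tag{10}
$$

This is the only property of the cascade needed for Eq. (2).

## II. RESULTS

### A. Production times on an arbitrary string

Put $W=\kappa(v+v')$, so that $W^0=2\xi E$. Equations (3) and (4) give

$$
W-p=2\kappa\,[s_1',s_2].
$$

If $s_1'\le s_2$, then $W\succeq p$ and $\xi\ge\frac12$. Otherwise the interval $(s_2,s_1')$ lies in the past of neither break, and the hadron inherits that part of the partons intact. We call such a hadron *prompt*, and the interval its *gap*. The gap has energy $(1-2\xi)E$ and mass at most $m$.

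For a prompt hadron $0\preceq W\preceq p$. Equation (6) then gives $2\xi\ge W^2/m^2\ge(\sqrt\Gamma+\sqrt{\Gamma'})^2/m^2$. Every hadron on every string therefore obeys

$$
\xi\ge\frac12\min\left\{1,\ \frac{(\sqrt\Gamma+\sqrt{\Gamma'})^2}{m^2}\right\}. \tag{11}
$$

Early production thus requires two adjacent breaks at small proper time.

Now fix the partons and a point $s_0$. Let $\Pi(\epsilon)$ be the probability that $s_0$ lies in the gap of a hadron with $\xi\le\epsilon$, other than the first hadron of the chain. Our central estimate is

$$
\boxed{\ \Pi(\epsilon)\le C\,\epsilon^{2+2a}\ln(1/\epsilon),\qquad \epsilon\le\tfrac14 .\ } \tag{12}
$$

The constant depends only on $a$, $b$ and $m_\pm$. It is independent of the number, energies and directions of the gluons. The difficulty is that a long string might offer very many opportunities to cover $s_0$. The following four steps show that it cannot.

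We set $\kappa=1$ and let $C$ change from line to line. Put $\delta=2\epsilon m_+^2/m_-^2$. We may assume $\delta\le\frac12$, since otherwise Eq. (12) follows by enlarging $C$. By Eq. (5), whatever the earlier history, a draw has $\zeta\le x$ with probability at most $Cx^{1+a}$.

*Step 1: the last break before $s_0$.* Let the hadron $p_i$, made with the draw $\zeta_i$, lie between $v_{i-1}$ and $v_i$. For a break $v_i=[s_1,s_2]$ with $s_2<s_0$, define

$$
P_i=[s_1,s_0]+[s_2,s_0],\qquad Q_i=P_i^2 .
$$

Then $v_i\preceq P_i$ and $P_{i-1}=P_i+p_i$. Call the break *close* if $Q_i\le m_+^2$.

If $s_0$ is in the gap of $p_{i+1}$, then $P_i\preceq p_{i+1}$, so $v_i$ is close. If that hadron also has $\xi\le\epsilon$, Eqs. (11) and (5) force $\zeta_i\le\delta$ and $\zeta_{i+1}\le\delta$. Averaging over the second draw gives

$$
\Pi(\epsilon)\le C\delta^{1+a}\sum_{i\ge1}{\rm Prob}\,(v_i\ \text{close},\ \zeta_i\le\delta). \tag{13}
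$$

*Step 2: the preceding break.* Define $c=[s_1^{(i-1)},s_1^{(i)}]$ and $e=[s_1^{(i)},s_2^{(i-1)}]$. Then $v_{i-1}=c+e$ and $p_i-v_i=c-e$, which implies

$$
\Gamma_{i-1}+\Gamma_i+m_i^2-2v_i\cdot p_i=2c^2+2e^2\ge0 .
$$

Equation (5) gives $\Gamma_{i-1}+m_i^2\le(1+1/\zeta_i)\Gamma_i$. By Eq. (6), therefore, $p_i\preceq(2+1/\zeta_i)v_i\preceq(2+1/\zeta_i)P_i$. If $v_i$ is close and $\zeta_i\le1$, it follows that

$$
Q_{i-1}=Q_i+m_i^2+2P_i\cdot p_i\le 8m_+^2/\zeta_i .
$$

There is also a geometrical restriction. Call a break with $s_2<s_0$ *exposed* if $[s_1,s_0]$ can be cut at some $s_*$ into two pieces,

$$
D_1=[s_1,s_*],\qquad D_2=[s_*,s_0],
$$

each of mass at most $m_+$. If $v_i$ is close, then $v_{i-1}$ is exposed. Indeed, the choice $s_*=s_1^{(i)}$ gives $D_1\preceq p_i$ and $D_2\preceq P_i$.

Both exposure and $Q_{i-1}$ are known before $\zeta_i$ is drawn. Equation (13) thus becomes

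$$
\Pi(\epsilon)\le C\delta^{1+a}\Big\langle\sum_{j\ \rm exposed}\min\big(\delta,\ 8m_+^2/Q_j\big)^{1+a}\Big\rangle . \tag{14}
$$

*Step 3: counting exposed breaks.* We show that the mean number of exposed breaks with $Q_j\le M$ is at most $C\ln(2+M/m_+^2)$. Take the first such break and fix its $s_*$, $D_1$ and $D_2$. Then $\Delta\equiv D_1\cdot D_2\le M/2$. It is enough to count all breaks from this one onward that have $s_2<s_0$.

If $\Delta\le m_+^2$, the vector $P_j\preceq2(D_1+D_2)$ has mass at most $4m_+$. There are then at most $1+4m_+/m_-$ such breaks.

Suppose that $\Delta>m_+^2$. The hadrons between breaks with $s_2\le s_*$ have total momentum $\preceq2D_1$, so there are at most $1+2m_+/m_-$ of these breaks. The same holds for the breaks with $s_1\ge s_*$.

The remaining breaks straddle $s_*$. They have $v=d_1+d_2$, with $d_1=[s_1,s_*]\preceq D_1$ and $d_2=[s_*,s_2]\preceq D_2$. Along the chain, $A_1=d_1\cdot D_2$ cannot increase and $A_2=d_2\cdot D_1$ cannot decrease. Both are at most $\Delta$.

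We now use Ptolemy's inequality for causal vectors,

$$
\left|\sqrt{A_1A_2}-\sqrt{\Delta\;d_1\cdot d_2}\right|\le\sqrt{(d_1\cdot D_1)(d_2\cdot D_2)}\le m_+^2 . \tag{15}
$$

For null vectors it follows from the spinor identity $\langle12\rangle\langle34\rangle+\langle13\rangle\langle42\rangle+\langle14\rangle\langle23\rangle=0$. In general, write each vector as a sum of two null vectors and apply the triangle inequality to the resulting 16-component identity.

Let $X=\sqrt{A_1A_2/\Delta}$. Since $2d_1\cdot d_2=\Gamma-d_1^2-d_2^2$, Eq. (15) gives

$$
\sqrt{\Gamma/2}-2m_+\le X\le\sqrt{\Gamma/2}+m_+ .
$$

Group the draws into successive pairs. Call a pair successful if its first draw has $\zeta\ge128m_+^2/m_-^2$ and its second has $\zeta\le1/32$. The conditional probability of success is at least some $\pi_0(a,b,m_\pm)>0$.

A success produces two breaks with $\Gamma\ge128m_+^2$ and $\Gamma'\le\Gamma/16$. If both straddle $s_*$, then $X\ge6m_+$ and $X'\le X/2$. Since $A_2\le A_2'\le\Delta$, this means

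$$
A_1\ge36m_+^2,\qquad A_1'\le A_1/4 .
$$

As $A_1$ starts at no more than $\Delta$, this can happen at most $1+\log_4(\Delta/m_+^2)$ times. One further success may occur in the pair during which straddling ends. The mean number of pairs begun while straddling is therefore at most $[2+\log_4(\Delta/m_+^2)]/\pi_0$, which proves the count.

*Step 4: summation.* Divide the sum in Eq. (14) at the values $Q=2^{l}\,8m_+^2/\delta$, with $l=0,1,\dots$ By Step 3 its mean is at most

$$
C\sum_{l\ge0}(2^{-l}\delta)^{1+a}\ln(2^{l}/\delta)\le C\delta^{1+a}\ln(1/\delta).
$$

This proves Eq. (12).

The first hadron of a chain has $\Gamma_0=0$, so it needs only one small draw, and its bound is $C\epsilon^{1+a}$. However, it has $\xi\ge E_q/2E$. It can be very prompt only when the end quark is much softer than the hadron.

To pass to yields, note that a hadron with energy above $p_\perp$ and $\xi\le\frac14$ has a gap of energy at least $p_\perp/2$. Let $\mathcal E(p_\perp)$ be the mean partonic energy covered by intervals that have at least this energy, have mass at most $m_+$ and point into the acceptance. Integrating Eq. (12) over $s_0$ bounds the number of such hadrons with $\xi\le\epsilon$ by $2\mathcal E(p_\perp)/p_\perp$ times the right-hand side of Eq. (12).

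We impose two conditions on the vacuum shower.

- **(S1)** The ratio of $\mathcal E(p_\perp)/p_\perp$ to the hadron yield above $p_\perp$ is bounded. This is the case when parton clusters and hadrons have spectra with the same power.
- **(S2)** In a prompt first hadron, $E_q/E$ is bounded below. This is expected from a shower cutoff, because the quark's transverse momentum relative to the hadron is at most $m\sqrt{E_q/E}$.

For the yield above $p_\perp$ we then have, uniformly in $p_\perp$,

$$
\varphi(\epsilon)\le C\epsilon^{n}\ln(1/\epsilon),\qquad \epsilon\le\tfrac14 . \tag{16}
$$

Without (S2), a term $C\epsilon^{1+a}$ must be added.

### B. Production times for isolated partons

The power in Eq. (12) is attained by a hard gluon whose colour neighbours are energetic and at finite angles. We take one hadron species, work in the limit $E\gg m$, and keep $\kappa=1$.

The two breaks of a prompt hadron lie on opposite sides of the kink,

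$$
v=uk+\omega n_L,\qquad v'=u'k+\omega'n_R .
$$

Here $k$, $n_L$ and $n_R$ are the null directions of the gluon and its neighbours. Equation (4) gives $p=(E_g-u-u')k+\omega n_L+\omega'n_R$. With $\mu=u/E$ and $\mu'=u'/E$, and dropping the negligible term in $\omega\omega'$, this yields

$$
m^2=\frac{\Gamma}{\mu}+\frac{\Gamma'}{\mu'},\qquad w\equiv2\xi=\mu+\mu',\qquad E_g=(1+w)E . \tag{17}
$$

Before the kink, the breaks have the stationary distribution of a straight string [7,12],

$$
\rho\,\frac{du}{u}\,\frac{\beta^{1+a}}{a!}\,\gamma^ae^{-\beta\gamma}\,d\gamma,\qquad \gamma=\frac{\Gamma}{m^2}.
$$

Here $a!$ is the generalized factorial and $\rho=1/\langle\ln(1+1/\zeta)\rangle$ is the rapidity density. For $\gamma'=\Gamma'/m^2$, Eq. (5) gives $\zeta\le\gamma'$ and $d\zeta\le d\gamma'$. The conditional density of $\gamma'$ is therefore at most $\gamma'^a/Z$.

Solve the mass condition by $\gamma=t\mu$ and $\gamma'=(1-t)\mu'$, with $0<t<1$. Since $u=E_g\mu/(1+w)$, the Jacobian is

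$$
\left|\frac{\partial(\ln u,\gamma,\gamma')}{\partial(\mu,\mu',t)}\right|=\frac{1-t+\mu'}{1+w}.
$$

We drop $e^{-\beta\gamma}\le1$. The remaining weight $[t(1-t)\mu\mu']^a$ is symmetric under $t\to1-t$ combined with $\mu\leftrightarrow\mu'$, so the Jacobian averages to $\frac12$. Integrating at fixed $w$ gives the number of prompt hadrons per gluon,

$$
\frac{dN}{dw}\le c_0\,w^{1+2a},\qquad c_0=\frac{\rho\,\beta^{1+a}\,B(1+a,1+a)^2}{2\,a!\,Z},\qquad w<1, \tag{18}
$$

where $B$ is Euler's beta function. Each inequality used becomes an equality, with relative error $O(w)$, as $w\to0$. The gap of a very prompt hadron covers nearly the whole gluon, so Eq. (12) is sharp up to the logarithm.

An isolated quark gives $\xi=\zeta+\frac12$ [5,7], and produces no prompt hadrons.

Let the parton spectra fall as $E^{-\nu-1}$, with $g$ gluons per quark. Let $M_q$ and $M_g$ be the mean values of $\sum(E/E_{\rm parton})^\nu$ over the hadrons of a jet. At fixed hadron momentum, Eqs. (17) and (18) give

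$$
\frac{d\varphi}{dw}\le K\,\frac{w^{1+2a}}{(1+w)^{\nu}},\qquad K=\frac{g\,c_0}{M_q+gM_g}, \tag{19}
$$

again with asymptotic equality at small $w$.

The coefficient can be bounded explicitly. Keeping only the first-rank hadron and using Jensen's inequality gives

$$
ZM_q\ge B(1+a,\nu)\,e^{-\beta(1+a)/(\nu-1)} .
$$

Since $f$ is $\zeta^ae^{-\beta\zeta}$ times a decreasing function, $\langle\zeta\rangle\le(1+a)/\beta$. Convexity then gives $\rho\le1/\ln[1+\beta/(1+a)]$.

Take $a=0.68$, $\nu=5$, $g\le1$ and $\beta\le0.7$, which reaches the typical transverse mass of a $\rho$ meson. These bounds give $K<1.77$. The integral of $w^{2.36}(1+w)^{-5}$ over $0<w<1$ is below $0.022$. Hence **fewer than 4% of the hadrons are prompt** at this order, with the trigger bias included.

### C. Particle spectra and $R_{AA}$

We restore $\kappa$ and first take the default vertex. Since $\bar h$ is non-increasing and vanishes at infinity, Eq. (16) gives, for the yield above $p_\perp$,

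$$
F\le\int\varphi\Big(\frac{\kappa L}{p_\perp}\Big)\,(-d\bar h)
\le C\Big(\frac{\kappa}{p_\perp}\Big)^{n}\int L^n\Big[1+\max\Big(0,\ln\frac{p_\perp}{\kappa L}\Big)\Big](-d\bar h).
$$

Equation (10) makes $\int L^n(-d\bar h)$ finite. This proves Eq. (2).

For isolated partons the leading term can be found exactly. Assume that the cross sections tend to nonzero constants at high energy, and let $h$ denote the limiting function. Non-prompt hadrons contribute at most $\bar h(p_\perp/2\kappa)$, which is $o(p_\perp^{-n})$ by Eq. (10). For prompt hadrons we substitute $w=2\kappa L/p_\perp$ in Eq. (19). Dominated convergence gives

$$
\boxed{\ F(p_\perp)\simeq K\left(\frac{2\kappa}{p_\perp}\right)^{2+2a}\int_0^\infty L^{1+2a}\,h(L)\,dL .\ } \tag{20}
$$

The exponent is a property of string breaking, and the whole cascade enters through one integral. The rescattering that survives at the highest momenta is due to rare hadrons formed around a gluon kink.

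The same results settle the dependence on the vertex definition. For $\lambda\ge0$, Eq. (7) is a sum of future-directed vectors. For $\lambda>0$ we moreover have $L\ge\lambda p_\perp/\kappa$ on every string, so $F\le\bar h(\lambda p_\perp/\kappa)=o(p_\perp^{-n})$.

For $\lambda<0$, Eq. (19) and its small-$w$ limit give a fraction $\varphi(|\lambda|)>0$ of hadrons whose vertices precede the collision. This fraction does not decrease with momentum. Generators contain safeguards against unphysical vertices [14], but a hadron moved to $L=0$ still crosses the whole bulk. Consequently $F\to\varphi(|\lambda|)\,h(0)>0$.

| Vertex | Inside the future light cone | Rescattered fraction at large $p_\perp$ |
|---|---|---|
| $\lambda<0$ | not always | nonzero constant (isolated partons) |
| $\lambda=0$ | always | $O(p_\perp^{-n}\ln p_\perp)$; $\propto p_\perp^{-n}$ for isolated partons |
| $\lambda>0$ | always | $o(p_\perp^{-n})$ for every shower |

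The default is thus the earliest causal member of the family. For a fixed bulk it also gives the largest causal $F$, because $h$ is non-increasing. The variation used in Ref. [3] should accordingly be one-sided.

Equation (20) applies only when $p_\perp/2\kappa$ exceeds the overtaking distances, which for fast pions can be 100 fm or more. A comparison with data therefore needs a bound at finite momentum. Let $\varphi_*$ be the prompt fraction. All other hadrons have $L\ge p_\perp/2\kappa$ when $\lambda\ge0$, so Jensen's inequality gives

$$
R_{\rm had}\ge(1-\varphi_*)\exp[-\chi(p_\perp/2\kappa)]. \tag{21}
$$

For the late vertex, Eq. (21) holds with $\varphi_*=0$ for every shower.

To estimate $\chi$, assume that reactions do not reduce the number of hadrons on balance. The number crossing the cone and the number present at any proper time are then at most the final $N=dN/dy$. We allow for resonance peaks through the envelope

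$$
\sigma_j\le\sigma_0+\frac{\Lambda m_j^2}{2(p\cdot q)^2}.
$$

The first term is handled by Eq. (9). Because $2q^0\,k\cdot q\ge m_j^2$, the second contributes at most $\Lambda/p_\perp^2$ times the local density per unit length.

Average this contribution over the hard-vertex distribution $T$, taken to be independent of the bulk. Let $T_*$ bound the line integral of $T$ along circles of radius at least $L$. The azimuthal average of $T$ is then at most $T_*/2\pi r$, while the transverse integral of the density is at most $N/r$. Integrating over $r$ gives

$$
\chi(L)\le\frac{N}{2\pi}\left[\frac{\sigma_0}{L^2}+\frac{T_*\Lambda}{p_\perp^2L}\right]. \tag{22}
$$

For 0–5% Pb–Pb collisions at 2.76 TeV we use $\kappa=1$ GeV/fm and the following representative inputs:

- $N=2900$, from $dN_{\rm ch}/d\eta\approx1600$ [15] and a factor 1.8 for neutral hadrons and the change to rapidity.
- $\sigma_0=20$ mb as a species average. The additive quark model gives 18 mb for two mesons and 27 mb for a meson and a baryon [16].
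- $\Lambda=6\ {\rm b\,GeV^2}$. For a pion target this adds about 750 mb at the $\rho$ peak and 90 mb at the $f_2$ peak.
- $T_*=0.15\ {\rm fm^{-1}}$. Hard spheres of radius $R=6.5$ fm give $8/(3\pi R)=0.13\ {\rm fm^{-1}}$ along a diameter.

With $\varphi_*\le0.04$, Eqs. (21) and (22) give $R_{\rm had}\ge0.61$ at 100 GeV and $R_{\rm had}\ge0.79$ at 150 GeV.

Integrating over momentum is more restrictive, since Eq. (9) limits $\int2L\chi\,dL$ from the first term to $\sigma_0N/2\pi$. With $\varphi_*$ its largest value in the range, we find

$$
\int_{60\,\rm GeV}^{150\,\rm GeV}2p_\perp\ln\frac1{R_{\rm had}}\,dp_\perp\le\left[5400+18900\ln\frac1{1-\varphi_*}\right]{\rm GeV}^2 . \tag{23}
$$

ATLAS measured $R_{AA}$ up to 150 GeV. Above 60 GeV the central data are consistent with a plateau at $0.55\pm0.01\pm0.04$ [17]. Taking this plateau over the whole range, with binary scaling of the hard process, the left side would be $11300\ {\rm GeV}^2$. The right side is below $6200\ {\rm GeV}^2$ for $\varphi_*\le0.04$.

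Agreement with the central value would require either $\varphi_*>0.26$ or $\sigma_0$ close to 50 mb. The prompt fraction for a full shower can be read off generated vertices without running a cascade.

### D. Two-particle correlations and elliptic flow

Each member of a hard pair has a uniformly distributed azimuth, so Eq. (9) applies to it on both the near and the away side. The fraction of pairs affected by rescattering is at most the sum of the two single-hadron probabilities. For the late vertex and any shower, it is bounded by

$$
\chi(p_\perp^{\rm trig}/2\kappa)+\chi(p_\perp^{\rm assoc}/2\kappa).
$$

For the default vertex one adds the prompt fractions of the two members. The away-side loss found in Ref. [3] is therefore controlled by the same quantities as the single-hadron loss.

Relative to an event plane of the bulk, the spectrum is an isotropic term, minus a non-negative loss of mean $F$, plus a non-negative gain of mean $R_{\rm had}-1+F$. Whenever $R_{\rm had}\le1$, it follows that

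$$
|v_2|\le\frac{2F}{1-F}.
$$

The elliptic flow generated by rescattering then obeys the same power bound as Eq. (2).

## III. CONCLUSION

We have derived how the hadronic quenching of a QGP-free string model ends at high momentum. A hadron can form before $E/2\kappa$ only by inheriting part of the partons intact, and very early formation requires two adjacent breaks at small proper time. The probability for this is bounded uniformly over all gluon configurations, with a power that an isolated gluon attains. The recovery observed numerically in Ref. [3] thereby becomes a power-law bound, with exponent $2+2a$, valid across showers and cascades. Causality also removes the early half of the vertex uncertainty identified there.

The results have definite limits. They concern the iterative Lund model and an eikonal probe, and do not cover interacting strings or colour-neutral prehadrons of the kind considered in Refs. [2,9]. We have not optimized the constant in Eq. (12) or determined whether its logarithm is necessary. The 4% limit is a lowest-order result for one hadron species, and the comparison with ATLAS depends on the stated inputs. Finally, the finite-momentum bound is too weak to restrict the region of 4–20 GeV, where the simulations find large effects.

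Hadronic rescattering may therefore remain an important part of the baseline at intermediate momenta. With a causal string vertex, it cannot sustain a suppression that stays constant as the momentum grows.
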